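# Inverted state sums from MacMahon's master theorem

Claude

*Autonomous unpublished manuscript*

### A short proof, and a correction, of a theorem of Passaro and San Martín Suárez

**Abstract.** Passaro and San Martín Suárez assert that a convergent inverted state sum of a link resums the Melvin–Morton–Rozansky series at a vertex of the Newton polytope of the Alexander polynomial. We give a short proof: an inversion datum picks a term of a determinant, and the state sum is MacMahon's expansion of the reciprocal determinant about that term. Their theorem also asserts that the sum is supported in the cone of the Newton polytope at that vertex. We show that this clause is false, and identify the smallest cone for which it is true.

## 1. Introduction

Let $L$ be an oriented link with components $L_1,\dots,L_\ell$ and symmetrized Alexander polynomial $\Delta(\mathbf x)$. When $\Delta\neq0$, Rozansky [R] defines the invariant

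$$\mathrm{MMR}_L=\sum_{j\ge0}\hbar^j\,\frac{P_j(\mathbf x)}{\Delta(\mathbf x)^{2j+1}},\qquad q=1+\hbar,\qquad P_0=\pm1, \tag{1.1}$$

where the $P_j$ are Laurent polynomials.

A vertex $v$ of the Newton polytope of $\Delta$ is *integral* if its coefficient is $\pm1$. Let $C_v$ be the cone generated by the support of $\mathbf x^{-v}\Delta$. Inverting $\mathbf x^{-v}\Delta$ among series supported in $C_v$ gives the *expansion of* $\mathrm{MMR}_L$ *at* $v$.

For a knot we divide the Alexander polynomial by $x^{1/2}-x^{-1/2}$, allow the $P_j$ a pole at $1$, and expand at $x=0$. Then $v$ is the lowest exponent and $C_v=\mathbb R_{\ge0}$.

### Previous results

Gukov and Manolescu [GM] conjectured that the series (1.1) of a knot can be resummed in $q$. Park [P1] introduced the inverted state sum $F$ of a braid $\beta$ with an inversion datum $\iota$. He proved the conjecture when this sum converges as a power series, in particular for homogeneous braids. See [P2, P3] for further work on knots.

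The main theorem of Passaro and San Martín Suárez [PS, §1.1 and §4.1] treats links. It states that a *nice* pair $(\beta,\iota)$ determines a unique integral vertex $v$ such that:

1. $F$ is an invariant of $(L,v)$;
2. $\mathbf x^vF$ has Laurent polynomial coefficients and is supported in $C_v$;
3. $F$ expands to the expansion of $\mathrm{MMR}_L$ at $v$;
4. $F$ is annihilated by the quantum $A$-ideal.

### Results

**The support clause in (2) is false, so the theorem cannot be proved exactly as printed.** We prove it with $C_v$ replaced by the smallest cone that works.

**Theorem A.** *Let $(\beta,\iota)$ be nice with respect to $\phi\in\mathbb R^\ell_{>0}$, and let $L$ be the closure of $\beta$. Then $\Delta\ne0$, and $\phi$ attains its minimum on $\operatorname{supp}\Delta$ at a single point $v$, which is an integral vertex. Moreover:*

1. *$F$ depends only on $(L,v)$.*
2. *Up to an overall factor $q^{1/2}$, the coefficients of $F$ lie in $\mathbb Z[q^{\pm1}]$. The support of $\mathbf x^vF$ lies in $\mathbb Z^\ell$ and in a line-free rational polyhedral cone. The cone that it generates is*
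$$\widetilde C_v=\operatorname{Cone}\Big(C_v\cup\bigcup_{j}\operatorname{supp}(\mathbf x^{-2jv}P_j)\Big).$$
3. *$F(\mathbf x,1+\hbar)$ is the expansion of $\mathrm{MMR}_L$ at $v$, and at no other vertex.*
4. *$F$ is annihilated by the noncommutative $A$-ideal of $L$. If $L$ is algebraically connected, $F$ is annihilated by the whole recurrence ideal of the colored Jones function.*

Thus the printed clause (2) holds exactly when $\widetilde C_v=C_v$, as it does for knots. The ideal in (4) is not defined in [PS], so we treat both usual meanings. For links that are not algebraically connected we make no claim about the recurrence ideal.

**Theorem B.** *There is a positive $5$-braid with two-component closure, nice for the empty datum and $\phi=(1,1)$, such that $\mathbf x^vF$ is not supported in $C_v$.*

### What is simpler

Park's proof builds a second, inverted random walk. It compares the two walks by a bijection of multicycles and a parity analysis of their components. The proof in [PS] imports that argument. It then adds a series of lemmas on recession cones, a characterization of niceness by cycles, and a comparison of rings of cone-supported series.

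Here one application of MacMahon's theorem (Lemma 1) replaces the inverted walk, the bijection and the parity analysis. The vertex is read off at the end from $\Delta\cdot F|_{q=1}=\pm1$. Lemma 3 treats a negative open strand to all orders in $\hbar$, a point that [PS] discusses only at $q=1$.

We keep Rozansky's device of obtaining higher orders by differentiation, which both earlier proofs also use. MacMahon's theorem is a standard tool for non-inverted state sums; see for example [GW].

## 2. Definitions and cited results

### The state sum

Let $\beta$ have $N$ strands. Cut its closure at the crossings into *segments*, and let $x_e$ be the variable of the component containing the segment $e$. The leftmost bottom segment $*$ is the *open strand*; it lies on $L_1$.

Form a directed graph whose vertices are the segments. At a crossing of sign $\epsilon$, let $o,u$ be the incoming over- and under-segments, and $o',u'$ the outgoing ones. Draw three arrows:

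| arrow $\alpha$ | $u\to u'$ | $o\to o'$ | $o\to u'$ |
|---|---|---|---|
| weight $w_\alpha$ | $1$ | $x_u^\epsilon$ | $1-x_u^\epsilon$ |
| flow $m_\alpha$ | $a$ | $b$ | $c$ |

A circle without crossings is a vertex with a loop of weight $1$.

Consider integer labelings $s$ of the segments with $s(o)+s(u)=s(o')+s(u')$ at every crossing. These are the same as integer circulations $m$ on the graph, with $s(e)$ the flow through $e$.

An *inversion datum* $\iota$ is a set of disjoint directed cycles. Write $\iota(e)=-$ for segments on these cycles and $\iota(e)=+$ for the others. Let $\nu$ be the number of cycles not containing $*$.

The *ground state* $m_0$, with labeling $s_0$, is $-1$ on the arrows of $\iota$ and $0$ elsewhere. A *state* is an integer circulation satisfying

$$m_\alpha\ge0\ \ (\alpha\notin\iota),\qquad s(e)\le-1\ \ (\iota(e)=-),\qquad s(*)=s_0(*). \tag{2.1}$$

These are the valid states of [PS]. At each crossing, either $b,c\ge0$, or $c\ge0>b+c$, or $b\ge0>b+c$.

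For $n<0$, read $\prod_{r=1}^{n}f(r)$ as $\prod_{r=n+1}^{0}f(r)^{-1}$. Put

$$R(a,b,c;x,q)=(q^{a+1}x)^b\,B_q(b,c)\prod_{r=1}^{c}(1-q^{a+r}x).$$

Here $B_q(b,c)=B_q(c,b)$ is the Gaussian binomial, equal to $\prod_{r=1}^c\frac{1-q^{b+r}}{1-q^r}$ when $c\ge0$. The weight of $m$ and the inverted state sum are

$$W(m)=\mathbf x^dq^{\kappa-|m|}\prod_{\text{crossings}}R(a,b,c;x_u^\epsilon,q^\epsilon),\qquad F=(x_1^{1/2}-x_1^{-1/2})(-1)^\nu\sum_{\text{states}}W(m).$$

In this formula:

- $|m|$ is the sum of the labels of the bottom segments other than $*$;
- $\kappa=(\operatorname{writhe}\beta-N+1)/2$;
- $\mathbf x^d$ is the product of $x_e^{-1/2}$ over those bottom segments and of $(x_ox_u)^{\epsilon/4}$ over the crossings.

This is the weight of [PS]. Their crossing factor contains the extra monomial $[(qx_o)^{a/2}(qx_u)^{-b/2}(x_o/x_u)^{c/4}]^\epsilon$. It equals $\prod_{\alpha:e\to f}(\eta_e/\eta_f)^{m_\alpha}$, where $\eta_e=x_e^{1/4}\prod_{g\text{ left of }e}(qx_g)^{1/2}$. These monomials cancel over the diagram because $m$ is a circulation.

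### Niceness

Expand $W(m)$ at $\mathbf x=0$. It is $\mathbf x^{X(m)}$ times a power series over $q^\kappa\mathbb Z[q^{\pm1}]$ with nonzero constant term, where

$$\mathbf x^{X(m)}=\mathbf x^d\prod_{\epsilon=+1}x_u^{\,b}\prod_{\epsilon=-1}x_u^{-b-c}.$$

The real circulations satisfying (2.1) form a rational polyhedral cone with apex $m_0$. The pair $(\beta,\iota)$ is *nice* with respect to $\phi$ if the affine function $\phi\cdot X$ has a nonempty bounded sublevel set on this cone. The formal definition in [PS] takes $\phi=(1,\dots,1)$, while their proofs and examples use other positive $\phi$. We allow all of them.

If $\phi\cdot X$ failed to increase along some ray of the cone, every nonempty sublevel set would contain a translate of that ray. Since the set of directions is compact, niceness gives:

> **(N)** Only finitely many states have $\phi\cdot X(m)$ below a given bound, and $m_0$ is the unique minimizer.

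### Two determinants

Attach a variable $t_\alpha$ to each arrow and a variable $z_e$ to each segment. Put

$$Z_\iota(t)=(-1)^\nu\sum_{\text{states}}W(m)\,t^m,\qquad \lambda_e=\sum_{\alpha:e\to f}w_\alpha t_\alpha z_f .$$

For $e\ne*$, let $M_e=z_e-\lambda_e$. Let $D_+(t)$ be the determinant of these linear forms together with $M_*=z_*$. Let $D_-(t)$ be the determinant with $M_*=\lambda_*$ instead.

### Cited results

**(M) MacMahon's master theorem** [M]. For a square matrix $A$ of indeterminates, the constant term in $z$ of $\prod_f\big(1-\sum_gA_{fg}z_g/z_f\big)^{-1}$ is $1/\det(I-A)$.

**(F) Fox calculus** [T]. Up to a signed monomial, $D_+(1)=(1-x_1)\Delta$. Indeed, set $t=1$ and rescale each $z_e$ by $1-x_e$. The relations $z_e=\lambda_e$ become the abelianized Fox derivatives of a Wirtinger presentation, for the diagram seen from behind.

**(R) Rozansky's construction** [R]. Let $\Delta\ne0$ and take the empty datum, so that nothing is inverted. Each $\hbar$-coefficient of the power series $Z_\emptyset(t)$ is a rational function regular at $t=1$. The series
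$$\mathrm{MMR}_L=(x_1^{1/2}-x_1^{-1/2})\,Z_\emptyset(t)\big|_{t=1}$$
depends only on $L$ and has the form (1.1).

Statement (R) defines the series in the theorem, and [P1, PS] use it in the same way. Rozansky's normalization differs from ours by a factor depending only on $q$, $\ell$ and the linking numbers.

## 3. Proof of Theorem A, parts (1)–(3)

**Lemma 1.** *For every inversion datum, $D_{\iota(*)}(t)\cdot Z_\iota(t)|_{q=1}=\mathbf x^d$.*

*Proof.* Mark one term in each form $M_e$. If $\iota(e)=+$, mark $z_e$. If $\iota(e)=-$, mark the term of the arrow of $\iota$ that leaves $e$. The marked term is $k_ez_{\pi(e)}$ for some coefficient $k_e$, where $\pi$ is the permutation of segments given by the cycles of $\iota$.

Write $M_e=k_e\big(z_f-\sum_gA_{fg}z_g\big)$ with $f=\pi(e)$. Then
$$D_{\iota(*)}=\operatorname{sgn}\pi\cdot\prod_ek_e\cdot\det(I-A).$$
Expand each $1/M_e$ in nonnegative powers of its unmarked terms. By (M),

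$$D_{\iota(*)}\cdot\operatorname{CT}_z\prod_e\frac{z_e}{M_e}=\operatorname{sgn}\pi. \tag{3.1}$$

Now compute the constant term directly. We have $z_*/M_*=(\lambda_*/z_*)^{s_0(*)}$. For $e\ne*$,

$$\frac{z_e}{M_e}=\sum_{s\ge0}\Big(\frac{\lambda_e}{z_e}\Big)^{s}\ \text{ if }\iota(e)=+,\qquad \frac{z_e}{M_e}=-\sum_{s<0}\Big(\frac{\lambda_e}{z_e}\Big)^{s}\ \text{ if }\iota(e)=-.$$

Expand $\lambda_e^s$ by the binomial theorem. The terms of the product are then indexed by the exponents $m$ of $t$ that satisfy (2.1), with $s(e)$ the flow out of $e$. Each such $m$ occurs once, so substituting our coefficients into (M) is legitimate.

A term is free of $z$ exactly when $m$ is a circulation. Its coefficient is
$$(-1)^r\prod_{\text{crossings}}B_1(b,c)\prod_\alpha w_\alpha^{m_\alpha}=(-1)^r\,\mathbf x^{-d}\,W(m)|_{q=1},$$
where $r$ counts the negative segments other than $*$.

Finally, $\operatorname{sgn}\pi=(-1)^{r+\nu}$, since a negative $*$ adds one segment and one cycle. So (3.1) is the claim. ∎

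Following the usual convention for lattice-point generating functions, say that a formal sum $Z=\sum_m c_mt^m$ *represents* a fraction $A/D^n$ of polynomials in $t$ if $D^nZ=A$. Let $\theta_\alpha=t_\alpha\,\partial/\partial t_\alpha$. Then
$$D^{n+1}\theta_\alpha Z=D\,\theta_\alpha A-nA\,\theta_\alpha D,$$
so $\theta_\alpha Z$ represents $\theta_\alpha(A/D^n)$.

**Lemma 2.** *There is a series $p\in\mathbb Q[\mathbf x^{\pm1},(1-x_i)^{-1}][m][[\hbar]]$, depending only on $\beta$, such that $Z_\iota(t)$ represents $\Phi_{\iota(*)}(t)$ at each order in $\hbar$, where*
$$\Phi_\pm(t)=p(\theta)\,\frac{\mathbf x^d}{D_\pm(t)}.$$

*Proof.* Suppose $f(r)=1+O(\hbar)$ has $\hbar$-coefficients polynomial in $r$. Then $\prod_{r=1}^nf(r)$ has $\hbar$-coefficients polynomial in $n\in\mathbb Z$: take logarithms and sum the resulting polynomials.

Apply this to $\frac{1-q^r}{r(1-q)}$ and to $\frac{1-q^rx}{1-x}$, and call the products $g(n)$ and $h(n)$. In all three ranges of $(b,c)$,

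$$\frac{R(a,b,c;x,q)}{R(a,b,c;x,1)}=q^{(a+1)b}\,\frac{g(b+c)}{g(b)\,g(c)}\,\frac{h(a+c)}{h(a)}.$$

Hence $W(m)=p(m)\,W(m)|_{q=1}$ for a series $p$ independent of $\iota$. Thus $Z_\iota=p(\theta)\,Z_\iota|_{q=1}$, and Lemma 1 applies. ∎

It remains to compare $\Phi_+$ with $\Phi_-$. At $t=1$, all the forms $z_e-\lambda_e$ vanish at $z=(1,\dots,1)$. Their determinant is $D_+-D_-$, so

$$D_+(1)=D_-(1). \tag{3.2}$$

**Lemma 3.** *If $\Delta\ne0$, then $\Phi_+(1)=\Phi_-(1)$.*

*Proof.* Add a strand with variable $y$ on the left of $\beta$, and prepend $\sigma_1^2$. The closure $L'$ is the connected sum of $L$ with a Hopf link. Its Alexander polynomial $(x_1^{1/2}-x_1^{-1/2})\Delta$ is nonzero and does not involve $y$.

Take the empty datum on the new braid. Its open strand has label $0$, which forces $c=0$ at both new crossings. So its states are the nonnegative circulations $m$ of $\beta$, with $s(*)$ unrestricted. Their weights are $(qy)^{1/2}\,y^{s(*)}\,W(m)$. The variables of the new arrows only rescale $y$, and we set them to $1$.

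The proofs of Lemmas 1 and 2 apply to this sum with $M_*=z_*-y\lambda_*$. They give

$$\mathrm{MMR}_{L'}=-q^{1/2}\,\Psi(y),\qquad \Psi(y)=p(\theta)\,\frac{(1-y)\,\mathbf x^d}{D_+-yD_-}\bigg|_{t=1}.$$

By (1.1) for $L'$, no $\hbar$-coefficient of $\Psi$ has a pole at any $y\neq0,\infty$. Since $D_\pm(1)\neq0$, the formula shows that $\Psi(0)=\Phi_+(1)$ and $\Psi(\infty)=\Phi_-(1)$. A rational function of $y$ without poles is constant. ∎

**Proof of the theorem.** Let $\Lambda$ be the ring of rational-coefficient series in $\mathbf x^{\pm1/2}$ having finitely many terms below each $\phi$-degree. It contains the expansions of $(1-x_i)^{-1}$, because $\phi$ is positive.

By (N), each $\hbar$-coefficient of $Z_\iota(1)$ converges in $\Lambda$. So we may set $t=1$ in the identities $D^nZ=A$ above. Lemma 1 then shows that $D_{\iota(*)}(1)$ is a unit of $\Lambda$. By (3.2) and (F), $\Delta$ is also a unit, and in particular nonzero. Lemmas 2 and 3 and (R) now give

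$$F(\mathbf x,1+\hbar)=(x_1^{1/2}-x_1^{-1/2})\,\Phi_+(1)=\mathrm{MMR}_L\qquad\text{in }\Lambda[[\hbar]]. \tag{3.3}$$

Parts (1)–(3) follow from this identity.

*The vertex.* All binomials of the ground state equal $1$. By (N), $F(\mathbf x,1)$ is therefore $\pm\mathbf x^{-v}$ plus terms of higher $\phi$-degree, where $\mathbf x^{-v}=x_1^{-1/2}\mathbf x^{X(m_0)}$. By (3.3), $\Delta=\pm1/F(\mathbf x,1)$. So $\Delta$ is $\pm\mathbf x^v$ plus terms of higher $\phi$-degree.

*Part (3).* Since $\phi$ is positive on $C_v\setminus\{0\}$, series supported in $C_v$ lie in $\Lambda$. Inverses are unique, so (3.3) is the expansion at $v$.

Suppose it is also the expansion at $v'$. Then $-v'$ lies in the support of $F(\mathbf x,1)$, so $v-v'\in C_v$. Also $v'-v\in C_v$ by definition. Hence $v'=v$.

*Part (1).* By (N), each coefficient of $F$ is a finite sum of elements of $q^\kappa\mathbb Z[q^{\pm1}]$. It is therefore determined by its Taylor series at $q=1$. By (3), that series depends only on $(L,v)$.

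*Part (2).* The support of $\mathbf x^vF$ consists of sums of the integer vectors $X(m)-X(m_0)$ and of coordinate vectors. These generate a rational polyhedral cone on which $\phi$ is positive away from $0$. Next, (3.3) reads
$$\mathbf x^vF=\sum_j\hbar^j\,\frac{\mathbf x^{-2jv}P_j}{(\mathbf x^{-v}\Delta)^{2j+1}},\qquad P_0=\pm1.$$
By the geometric series, $\mathbf x^{-v}\Delta$ is supported in a convex cone if and only if its inverse is. So $\mathbf x^vF$ is supported in a convex cone if and only if $\mathbf x^{-v}\Delta$ and all the $\mathbf x^{-2jv}P_j$ are. ∎

## 4. Proof of Theorem A, part (4)

The quantum torus $\mathcal T$ acts on functions of $n\in\mathbb Z^\ell$. It is generated over $\mathbb Z[q^{\pm1/4}]$ by the shifts $n_i\mapsto n_i\pm1$ and by multiplication by $q^{\pm n_i/2}$. It acts on a series $f(\mathbf x,q)$ through the symbol

$$q^{\frac12\sum_{i<j}l_{ij}n_in_j}\,f(\mathbf x,q),\qquad x_i=q^{-n_i},\qquad l_{ij}=\operatorname{lk}(L_i,L_j).$$

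The prefactor restores the scalar omitted from the $R$-matrix. It is needed already for the Hopf link.

This action commutes with expansion at $v$ and with the substitution $q=1+\hbar$. By (3), an operator annihilates $F$ if and only if it annihilates $\mathrm{MMR}_L$. The earlier proofs take the annihilation of $\mathrm{MMR}_L$ as known. For completeness we derive it from [R].

Let $K$ be a colored link disjoint from $L$. Let $J(L;K)$ be the unnormalized colored Jones polynomial of $L\cup K$, where $L_i$ is zero-framed and has color (dimension) $n_i$. Extend it to an odd function of each $n_i$.

When $\Delta_L\ne0$, the Main Theorem of [R] and its construction give an invariant symbol $G(L;K)$. Its $\hbar$-coefficients are rational functions whose denominators are powers of the Alexander polynomial of $L$. It has these properties:

- **(a)** $G(L;\emptyset)$ is the symbol of $\mathrm{MMR}_L$, up to a nonzero factor independent of $\mathbf x$. Components of $K$ of color $1$ can be erased.
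- **(b)** If $L$ is a knot, then $G(L;K)=J(L;K)$ at positive integers $n_1$.
- **(c)** If a knot $L_0$ has nonzero linking number with some component of $L$, then for each color $k$ of $L_0$,
$$G(L;L_0\cup K)=G(L\cup L_0;K)\big|_{n_0=k}-G(L\cup L_0;K)\big|_{n_0=-k}.$$

The substitutions in (c) make sense because $\Delta_{L\cup L_0}|_{x_0=1}\neq0$, by the Torres formula [T].

**Lemma 4.** *Let $L$ be algebraically connected, and let $A_r\in\mathcal T$. If $\sum_rA_rJ(L;K_r)=0$, then $\sum_rA_rG(L;K_r)=0$.*

*Proof.* Order the components so that each $L_k$ with $k\ge2$ has nonzero linking number with an earlier one. Let $G_k$ be the vector with entries
$$G(L_1\cup\dots\cup L_k;\ L_{k+1}\cup\dots\cup L_\ell\cup K_r),$$
and let $G_0$ have entries $J(L;K_r)$. Write $A$ for the row $(A_r)$. We show that $AG_{k-1}=0$ implies $AG_k=0$.

Substitute an integer for $n_k$ in $G_k$. Each $\hbar$-coefficient becomes $\omega^{n_k}$ times a polynomial in $n_k$, where $\omega=\prod_{i<k}x_i^{-l_{ik}/2}$. The operator $A$ preserves this form.

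For $k\ge2$, property (c) writes $G_{k-1}$ as this function plus one of the same form with $\omega^{-1}$ in place of $\omega$. Since $\omega\ne\omega^{-1}$, the operator $A$ annihilates both summands. For $k=1$, use (b) instead.

In either case $AG_k$ vanishes at all large integers $n_k$. A power series in $\log x_k$ and $\log q$ that vanishes on infinitely many lines through the origin is zero. Hence $AG_k=0$. ∎

Taking $K_r=\emptyset$ proves the claim about the recurrence ideal.

We now turn to the noncommutative $A$-ideal, defined for links as in [FGL]. Let $\mathcal S$ be the skein module of the exterior of $L$, with signs normalized for the Jones polynomial [AG]. A skein $\xi$ in a collar of the boundary gives an element $\hat\xi\in\mathcal T$ such that
$$J(L;\xi\cup K)=\hat\xi\,J(L;K)$$
for every $K$ outside the collar. The ideal is the left ideal generated by those $\hat\xi$ for which $\xi=0$ in $\mathcal S$.

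Consider a defining relation of $\mathcal S$, or a relation $J(L;\xi)=\hat\xi J(L;\emptyset)$. It is local, so it remains true for $L\cup L_0$ whenever the knot $L_0$ avoids the ball or collar concerned. Following Rozansky's use of an auxiliary component, choose $L_0$ to link every component of $L$.

Lemma 4 gives the same relation for $G(L\cup L_0;\cdot)$. Property (c) with color $1$ then removes $L_0$. Hence $G(L;\cdot)$ is well defined on $\mathcal S$ (for knots, compare [P2]). If $\xi=0$ in $\mathcal S$, we get $\hat\xi\,G(L;\emptyset)=G(L;\xi)=0$. ∎

## 5. Proof of Theorem B

The argument in [PS] establishes the support clause only at $q=1$. Terms that cancel in $D_+(1)$ need not cancel after applying $p(\theta)$.

The example below is inspired by Dunfield's use of cancellation in the Burau representation [D]. Words are read from bottom to top and act on the right. In $B_4$, put

$$\delta=\sigma_3\sigma_2\sigma_1,\qquad \tau=\sigma_3\sigma_2^2\sigma_1,\qquad \gamma=\tau\,\sigma_3\,\delta\,\sigma_1\,\tau\,\sigma_1\sigma_3 .$$

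The permutation of $\gamma$ is that of $\sigma_3\sigma_1\sigma_2$, so its closure is a knot. Let $\gamma^+$ be $\gamma$ with all indices raised by one, and let

$$\beta=\sigma_1\sigma_2\sigma_3\sigma_4^2\sigma_3\sigma_2\sigma_1\,\gamma^+\in B_5 .$$

The closure of $\beta$ is that knot, with variable $x$, together with its braid axis, with variable $y$. Take $\iota=\emptyset$.

**Niceness.** For $\phi=(1,1)$, the function $\phi\cdot X$ is a constant plus $\sum b$. The $a$-arrows move one position left and the $b$-arrows one position right, so $\sum a=\sum b$.

If this sum is zero, then all $a$ and $b$ vanish, and the label is constant in each position. Each position contains $*$ or an incoming under-segment, so all labels vanish. The lowest sublevel set is therefore a single point.

**Reduction to traces.** Let $V_n$ have as basis the labelings of four strands with total $n$, written as monomials in $e_1,\dots,e_4$. The weights $R$ make $\gamma$ act on $V_n$.

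The axis strand has label $0$ throughout. Its eight crossings contribute $(qy)^n$, and $q^{-|m|}=q^{-n}$. Dividing $F$ by its leading term gives

$$\widetilde F=(1-y)\sum_{n\ge0}y^n\operatorname{tr}(\gamma\mid V_n). \tag{5.1}$$

Put $z=qx$ and $\zeta=1-z$. With $j=i+1$, the generator $\sigma_i$ leaves the other strands alone and acts by

$$e_i\mapsto\zeta e_i+ze_j,\qquad e_j\mapsto e_i,\qquad e_j^2\mapsto e_i^2,\qquad e_ie_j\mapsto(1-qz)e_i^2+qz\,e_ie_j,$$
$$e_i^2\mapsto\zeta(1-qz)e_i^2+(1+q)z\zeta\,e_ie_j+z^2e_j^2 .$$

**The cone $C_v$.** Let $U_1\subset V_1$ consist of the vectors $\sum_{i=1}^3p_i(e_i-e_{i+1})$. This is the reduced Burau representation. At $q=1$ we have $V_n=\operatorname{Sym}^nV_1$, so (5.1) and (3.3) give
$$\mathbf x^{-v}\Delta=\pm\det(1-y\gamma\mid U_1)\big|_{z=x}.$$

On $U_1$, the generator $\sigma_i$ replaces $p_i$ by $z(p_{i-1}-p_i)+p_{i+1}$, where $p_0=p_4=0$. It follows that $\delta$ and $\tau$ are divisible by $z$. At $z=0$,

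$$\delta/z:\ p\mapsto(-p_3,\ p_1-p_3,\ p_2-p_3),\qquad \tau/z:\ p\mapsto(p_2-p_3,\ p_1+p_2-p_3,\ p_2-p_3).$$

At $z=0$, the image of $\sigma_1\sigma_3$ is spanned by $(1,1,0)$. The successive factors of $\gamma/z^3$ send

$$(1,1,0)\mapsto(1,2,1)\mapsto(1,2,0)\mapsto(0,1,2)\mapsto(1,1,2)\mapsto(-1,0,-1)\mapsto0,$$

the last step being $\sigma_1\sigma_3$. So $\gamma/z^3$ is nilpotent at $z=0$. For $n\ge1$, the coefficient of $y^n$ in the determinant is therefore divisible by $x^{3n+1}$. Hence

$$\text{every monomial }x^ky^n\ne1\text{ with exponent in }C_v\text{ has }k>3n. \tag{5.2}$$

**The coefficient of $y^2$.** Define $E:V_2\to V_1$ by $e_i^2\mapsto(1+q)e_i$ and $e_ie_j\mapsto qe_i+e_j$ for $i<j$. The formulas above show that $E$ commutes with every $\sigma_i$. It is surjective over $\mathbb Q(q,z)$.

So the coefficient of $y^2$ in (5.1) is the trace of $\gamma$ on $U_2=\ker E$, the Lawrence–Krammer representation (compare [JK]). A basis of $U_2$ is

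$$[ij]=[ji]=qe_i^2-(1+q)e_ie_j+e_j^2\qquad(i<j).$$

Let $j=i+1$ and $l\ne i,j$. Comparing coefficients of mixed monomials shows that $\sigma_i$ acts by

$$[ij]\mapsto qz^2[ij],\qquad [jl]\mapsto[il],\qquad [il]\mapsto\zeta[il]+z[jl]-\chi z\zeta[ij],$$

where $\chi=q$ if $l>j$ and $\chi=1$ if $l<i$. It fixes the remaining basis vector.

These rules give the columns for $\sigma_3\sigma_2$ and $\sigma_2\sigma_1$ below. Composing shows that $\delta=(\sigma_3\sigma_2)\sigma_1$ and $\tau=(\sigma_3\sigma_2)(\sigma_2\sigma_1)$ are divisible by $z^2$, and gives the last two columns.

| | $\sigma_3\sigma_2$ | $\sigma_2\sigma_1$ | $\delta/z^2$ | $\tau/z^2$ at $z=0$ |
|---|---|---|---|---|
| $[12]$ | $\zeta[12]+z[13]-z\zeta[23]$ | $z^2[23]$ | $[23]$ | $[23]$ |
| $[13]$ | $\zeta[12]+z[14]-z\zeta[24]$ | $qz^2[12]$ | $[24]$ | $\rho$ |
| $[14]$ | $[12]$ | $\zeta[14]+z[24]-qz\zeta[12]$ | $q[12]$ | $[23]$ |
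| $[23]$ | $z^2[34]$ | $qz^2[13]$ | $[34]$ | $[14]$ |
| $[24]$ | $qz^2[23]$ | $\zeta[14]+z[34]-qz\zeta[13]$ | $q[13]$ | $0$ |
| $[34]$ | $qz^2[24]$ | $[14]$ | $q[14]$ | $q[14]$ |

Here $\rho=[14]+[23]+[24]+q[13]-q[12]-[34]$.

At $z=0$, the generator $\sigma_i$ kills $[i,i+1]$ and otherwise replaces the index $i+1$ by $i$. So the image of $\sigma_1\sigma_3$ is spanned by $[13]$. The successive factors of $\gamma/z^6$ send

$$\begin{aligned}
[13]&\xrightarrow{\ \tau\ }\rho\xrightarrow{\ \sigma_3\ }2[23]+(1+q)[13]-q[12]\\
&\xrightarrow{\ \delta\ }2[34]+(1+q)[24]-q[23]\\
&\xrightarrow{\ \sigma_1\ }2[34]+(1+q)[14]-q[13]\\
&\xrightarrow{\ \tau\ }2q[14]+(1+q)[23]-q\rho\\
&\xrightarrow{\ \sigma_1\sigma_3\ }\big(2q+1+q-q(3+q)\big)[13]=(1-q^2)[13].
\end{aligned}$$

Thus $\operatorname{tr}(\gamma\mid U_2)=(1-q^2)z^6+O(z^7)$, and $\widetilde F$ contains the nonzero term

$$q^6(1-q^2)\,x^6y^2 .$$

By (5.2), its exponent is not in $C_v$. ∎

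## References

- [AG] S. Almeida and R. Gelca, *Kauffman bracket versus Jones polynomial skein modules*, arXiv:2102.03655.
- [D] N. Dunfield, *Alexander and Thurston norms of fibered 3-manifolds*, Pacific J. Math. 200 (2001).
- [FGL] C. Frohman, R. Gelca and W. Lofaro, *The A-polynomial from the noncommutative viewpoint*, Trans. Amer. Math. Soc. 354 (2002).
- [GM] S. Gukov and C. Manolescu, *A two-variable series for knot complements*, Quantum Topol. 12 (2021).
- [GW] S. Garoufalidis and C. Wheeler, *A lift of the colored Jones polynomial of a knot*, arXiv:2603.01619.
- [JK] C. Jackson and T. Kerler, *The Lawrence–Krammer–Bigelow representations of the braid groups via $U_q(\mathfrak{sl}_2)$*, Adv. Math. 228 (2011).
- [M] P. A. MacMahon, *Combinatory Analysis*, vol. I, Cambridge University Press, 1915.
- [P1] S. Park, *Inverted state sums, inverted Habiro series, and indefinite theta functions*, arXiv:2106.03942.
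- [P2] S. Park, *Skeins, $q$-series, and modularity*, arXiv:2601.18042.
- [P3] S. Park, *Flow loops and quantum groups*, arXiv:2605.21382.
- [PS] D. Passaro and L. San Martín Suárez, *Quantum invariants indexed by fibered faces of the Thurston polytope*, arXiv:2609.12311.
- [R] L. Rozansky, *A contribution of a U(1)-reducible connection to quantum invariants of links I: R-matrix and Burau representation*, arXiv:math/9806004.
- [T] G. Torres, *On the Alexander polynomial*, Ann. of Math. 57 (1953).
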